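\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Semirelativistic equations by monotonicity]
{On global well-posedness for dissipative semirelativistic equations
by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The well-posedness results of Fujiwara, Georgiev, and Ozawa
for the semirelativistic equation with a dissipative power nonlinearity
are given a short proof which uses no dispersion.
The flow is a contraction in $L^2$ and commutes with translations.
Comparing a solution with its translates leads to global well-posedness
in $H^s$ with $0\le s\le 1$, for every dimension and every power $p>1$,
without radial symmetry or smallness.
In one and two dimensions, a logarithmic inequality extends the range
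to $0\le s<p$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Cauchy problem
\begin{equation}\label{eq:cp}
\begin{cases}
i\partial_t u-Du=-i|u|^{p-1}u, &\quad t>0,\quad x\in\R^n,\\
u(0)=u_0, &\quad x\in\R^n,
\end{cases}
\end{equation}
with $D=(-\Delta)^{1/2}$, $n\ge1$, and $p>1$.

Fujiwara, Georgiev, and Ozawa \cite{FGO} studied \eqref{eq:cp}
as a fractional model of Ginzburg--Landau--Kuramoto type.
They treat the nonlinearity as a perturbation,
which requires a bound for $u$ in $L^\infty$ or in a weighted $L^\infty$ space.
Their tools are Strichartz estimates for $n=2$,
the Strauss lemma and weighted Strichartz estimates for $n\ge3$,
and a reduction to a wave equation with maximal function estimates for $n=p=3$.
The later local theory for half wave equations,
due to Dinh \cite{D} and to Hidano and Wang \cite{HW},
also rests on space-time estimates for the linear group.
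We show that the sign of the nonlinearity in \eqref{eq:cp}
makes all of these tools unnecessary.

Some notation is needed for the statements.
We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\R^n)$,
and $H^s=H^s(\R^n)$ has the norm $\|\langle\xi\rangle^s\hat v\|_2$,
where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.
We identify $\mathbb C$ with $\R^2$, so that $a\cdot b=\mathrm{Re}(a\overline b)$,
and put $\delta_hv(x)=v(x+h)-v(x)$.
The symbols $\lesssim$ and $\simeq$ denote one-sided and two-sided bounds
up to constants. Let
\[
Q_T=(0,T)\times\R^n,\qquad Y^s(T)=C([0,T];H^s)\cap L^{p+1}(Q_T).
\]
We call \eqref{eq:cp} globally well-posed in $H^s$ if, for all $T>0$,
each $u_0\in H^s$ gives rise to exactly one solution $u\in Y^s(T)$
and the map $H^s\ni u_0\mapsto u\in Y^s(T)$ is continuous.
This is the definition of \cite{FGO} with an explicit choice of the solution space.
Recall that the scaling $\lambda^{1/(p-1)}u(\lambda t,\lambda x)$
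singles out $p_{n,s}=1+2/(n-2s)$ as the $H^s$ critical power when $s<n/2$.

Our results do not depend on this threshold.

\begin{Proposition}\label{P:low}
Let $n\ge1$, $p>1$, and $0\le s\le1$.
Then \eqref{eq:cp} is globally well-posed in $H^s(\R^n)$.
\end{Proposition}

\begin{Proposition}\label{P:high}
Let $n=1,2$ and $1<s<p$.
Then \eqref{eq:cp} is globally well-posed in $H^s(\R^n)$.
\end{Proposition}

By uniqueness and rotation invariance, radial data have radial solutions.
Hence these two statements contain \cite[Propositions 1.1--1.4]{FGO}, which assert
\begin{itemize}
\item for $n=1,2$, global well-posedness in $H^1$ if $p>1$,
and in $H^s$ with $1<s\le2$ if $p=3$;
\item for $n=2$, local well-posedness in $H^s$ with $3/4<s<p$;
\item for $n\ge3$ and $p<p_{n,1}$, global well-posedness in $H^1_{\mathrm{rad}}$;
\item for $n=p=3$, global well-posedness for small data in $H^1_{\mathrm{rad}}$.
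\end{itemize}
Proposition \ref{P:low} also answers the existence question
for $n\ge3$ and $p\ge p_{n,1}$ raised there.
If $H^s\hookrightarrow L^{p+1}$, as in every scaling subcritical or critical case
of this list, then $Y^s(T)=C([0,T];H^s)$ and uniqueness is unconditional.
Our method does not give the auxiliary Strichartz bounds
that arise in the proofs of \cite{FGO},
and it does not apply to conservative nonlinearities.

Monotonicity is a classical tool for the Schr\"odinger analogue of \eqref{eq:cp}.
The closest works we know are those of Lions \cite{L}
and of Okazawa and Yokota \cite{OY};
the latter obtain global strong solutions for every power.
For sublinear damping on $\R^n$, B\'egout \cite{B} constructs by this method
an $L^2$ contractive flow and solutions which are weakly continuous in $H^1$.
Well-posedness in $H^1$ asks for strong continuity,
both in time and with respect to the data.
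The key step here is Proposition \ref{P:H1}:
the $H^1$ energy \emph{identity}, which is proved in \cite{FGO}
under the assumption $u\in L^{p-1}(0,T;L^\infty)$,
holds without that assumption.

Section 2 contains two energy identities, and Section 3 derives
the Propositions from them.
The proof for $s=1$ is complete at the end of Section \ref{S:one}.
Several of the devices are borrowed.
Solutions are constructed by the scheme of K\=omura and Kato (see \cite{K}),
with a truncation in place of the Yosida approximation;
see \cite{H} for Cauchy sequences of truncated problems.
Deducing regularity from contraction and translation invariance
is familiar from scalar conservation laws,
and difference quotients of $|u|^{(p-1)/2}u$ imitate
the regularity theory of the $p$-Laplacian.
The use of an energy identity to upgrade weak convergence is standard.
For the other values of $s$ we use nonlinear interpolation \cite{T,BS,ABITZ}
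and the argument of Brezis and Gallou\"et \cite{BG}.
The three lemmas of Section 3 are known, and we include their proofs.

\section{A priori estimates}

Put $f(z)=|z|^{p-1}z$, $g(z)=|z|^{(p-1)/2}z$, and $U(t)=e^{-itD}$.
By a solution on $[0,T]$ we mean $u\in Y^0(T)$ such that
\begin{equation}\label{eq:int}
u(t)=U(t)u_0-\int_0^tU(t-t')f(u(t'))\,dt'.
\end{equation}
The integral converges in $H^{-n}$, because $f(u)\in L^{(p+1)/p}(Q_T)$
and $L^q\hookrightarrow H^{-n}$ for $1\le q\le2$.

Let $F(z)=\omega(|z|)z$, where $\omega\ge0$ is nondecreasing.
Expanding both sides shows that
\begin{equation}\label{eq:mon}
\begin{split}
2(F(a)-F(b))\cdot(a-b)
&=\big(\omega(|a|)+\omega(|b|)\big)|a-b|^2\\
&\quad+\big(\omega(|a|)-\omega(|b|)\big)(|a|^2-|b|^2),
\end{split}
\end{equation}
and both terms on the right are nonnegative.
For $F(z)=|z|^{q-1}z$ with $q>1$, and $\rho=\max(|a|,|b|)$,
this and the mean value inequality give
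\[
\tfrac12\rho^{q-1}|a-b|^2\le(F(a)-F(b))\cdot(a-b)
\le|F(a)-F(b)||a-b|\le q\rho^{q-1}|a-b|^2.
\]
Taking $q=p$ and $q=(p+1)/2$, we find
\begin{equation}\label{eq:beta}
\beta(a,b):=(f(a)-f(b))\cdot(a-b)\simeq|g(a)-g(b)|^2\gtrsim|a-b|^{p+1}.
\end{equation}

\begin{Proposition}\label{P:L2}
Let $2\le q<\infty$, $w\in C([0,T];L^2)\cap L^q(Q_T)$, and $G\in L^{q'}(Q_T)$,
where $1/q+1/q'=1$.
If $w(t)=U(t)w(0)-\int_0^tU(t-t')G(t')\,dt'$ on $[0,T]$, then
\[
\|w(t)\|_2^2+2\int_{Q_t}G\cdot w=\|w(0)\|_2^2.
\]
In particular, any two solutions $u,v$ satisfy
\begin{equation}\label{eq:L2}
\|u(t)-v(t)\|_2^2+2\int_{Q_t}\beta(u,v)=\|u(0)-v(0)\|_2^2.
\end{equation}
\end{Proposition}

\begin{proof}
The operator $e^{\varepsilon\Delta}$ commutes with $U(t)$
and maps $H^{-n}$ into $H^1$.
Thus $w_\varepsilon=e^{\varepsilon\Delta}w$ is absolutely continuous in $L^2$,
and $\partial_tw_\varepsilon=-iDw_\varepsilon-G_\varepsilon$
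with $G_\varepsilon=e^{\varepsilon\Delta}G$.
Since $D$ is symmetric, the identity holds for $w_\varepsilon$ and $G_\varepsilon$.
As $\varepsilon\downarrow0$, these converge to $w$ in $L^q(Q_T)$
and to $G$ in $L^{q'}(Q_T)$, and $w_\varepsilon(t)\to w(t)$ in $L^2$ for each $t$.
For \eqref{eq:L2}, take $q=p+1$.
\end{proof}

The map $f$ is $C^1$ on $\R^2$.
Its Jacobian matrix $f'(z)$ is symmetric,
with eigenvalues $p|z|^{p-1}$ and $|z|^{p-1}$.
Let $A(z)=f'(z)^{1/2}$.
Then $A$ is continuous and $|A(z)|\lesssim|z|^{(p-1)/2}$.

\begin{Proposition}\label{P:H1}
Let $u$ be a solution on $[0,T]$ with $u_0\in H^1$.
Then for every $t\in[0,T]$ we have $u(t)\in H^1$ and
\begin{equation}\label{eq:H1}
\|\partial_ju(t)\|_2^2+2\|A(u)\partial_ju\|_{L^2(Q_t)}^2=\|\partial_ju_0\|_2^2,
\qquad 1\le j\le n.
\end{equation}
Moreover, with a constant independent of $T$,
\begin{equation}\label{eq:g}
\|g(u)\|_{L^2(0,T;H^1)}\lesssim\|u_0\|_{H^1}.
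\end{equation}
\end{Proposition}

\begin{proof}
Let $d_\varepsilon=\varepsilon^{-1}\delta_{\varepsilon e_j}$
be the difference quotient in the variable $x_j$.
The translate $u+\varepsilon d_\varepsilon u$ is a solution, so \eqref{eq:L2} gives
\begin{equation}\label{eq:dq}
\|d_\varepsilon u(t)\|_2^2
+2\int_{Q_t}\varepsilon^{-2}\beta(u+\varepsilon d_\varepsilon u,u)
=\|d_\varepsilon u_0\|_2^2\le\|\partial_ju_0\|_2^2.
\end{equation}
Hence $u(t)$ is bounded in $H^1$.
By \eqref{eq:beta}, the integrand is comparable to $|d_\varepsilon g(u)|^2$,
so $\|\partial_jg(u)\|_{L^2(Q_T)}\lesssim\|\partial_ju_0\|_2$.
Together with \eqref{eq:L2} for $v=0$, this proves \eqref{eq:g}.

It follows that $d_\varepsilon u\to\partial_ju$ and
$d_\varepsilon g(u)\to\partial_jg(u)$ strongly in $L^2(Q_T)$.
Choose a sequence $\varepsilon\to0$ along which
$d_\varepsilon u$ converges almost everywhere
and $|d_\varepsilon g(u)|$ is dominated by a fixed function in $L^2(Q_T)$.
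Then the integrand in \eqref{eq:dq} has an integrable majorant,
and it converges almost everywhere to
$f'(u)\partial_ju\cdot\partial_ju=|A(u)\partial_ju|^2$.
Dominated convergence turns the equality in \eqref{eq:dq} into \eqref{eq:H1}.
\end{proof}

\section{Proof of the Propositions}

\subsection{The case $s=0$, construction of the flow}\label{S:zero}

\begin{proof}[Proof of Proposition \ref{P:low} for $s=0$]
By \eqref{eq:beta} and \eqref{eq:L2}, two solutions satisfy
\begin{equation}\label{eq:dep}
\sup_{0\le t\le T}\|u(t)-v(t)\|_2^2+\|u-v\|_{L^{p+1}(Q_T)}^{p+1}
\lesssim\|u(0)-v(0)\|_2^2.
\end{equation}
This gives uniqueness and continuous dependence in $Y^0(T)$.
Since $f$ is continuous from $L^{p+1}(Q_T)$ to $L^{(p+1)/p}(Q_T)$,
a limit of solutions in $Y^0(T)$ is a solution.
So \eqref{eq:dep} also reduces existence to the case $u_0\in C_c^\infty(\R^n)$.

For $k\in\mathbb N$ let $f_k(z)=\min(|z|,k)^{p-1}z$.
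This map is globally Lipschitz, so Picard iteration gives
$u_k\in C([0,\infty);L^2)$ solving \eqref{eq:int} with $f_k$ in place of $f$.
By \eqref{eq:mon} and Proposition \ref{P:L2} with $q=2$,
the $L^2$ distance between two solutions of this equation does not increase.
We compare $u_k$ with its translates in space and in time:
\[
\|\delta_hu_k(t)\|_2\le\|\delta_hu_0\|_2,\qquad
\|u_k(t+\tau)-u_k(t)\|_2\le\|u_k(\tau)-u_0\|_2.
\]
The first bound gives $\|Du_k(t)\|_2=\|\nabla u_k(t)\|_2\le\|\nabla u_0\|_2$.
By the integral equation, $u_k$ therefore has the right derivative
$-iDu_k(t)-f_k(u_k(t))$ in $L^2$ at every $t\ge0$.
By the second bound, the norm of this derivative is largest at $t=0$. Hence
\[
\|f_k(u_k(t))\|_2\le M:=2\|\nabla u_0\|_2+\|f(u_0)\|_2.
\]

For $l\ge k$ and $a,b\in\mathbb C$ we have
\[
(f_k(a)-f_l(b))\cdot(a-b)\ge-k^{1-p}\big(|f_k(a)|+|f_l(b)|\big)^2.
\]
Indeed, if $|a|\le k$ then $f_k(a)=f_l(a)$, and if $|b|\le k$ then $f_l(b)=f_k(b)$.
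In either case the left side is nonnegative by \eqref{eq:mon}.
In the remaining case, $|a|+|b|\le k^{1-p}(|f_k(a)|+|f_l(b)|)$.
Proposition \ref{P:L2} now yields
\[
\|u_k(t)-u_l(t)\|_2^2\le8M^2k^{1-p}\,t.
\]
Thus $u_k$ converges to some $u$ in $C([0,T];L^2)$.
Along a subsequence, $f_k(u_k)\to f(u)$ almost everywhere,
and so weakly in $L^2(Q_T)$, where this sequence is bounded.
Therefore $u$ satisfies \eqref{eq:int},
and $|u|^{p+1}=|u||f(u)|$ is integrable on $Q_T$.
\end{proof}

Write $S(t)u_0$ for the solution at time $t$.
Each $S(t)$ is a contraction in $L^2$ by \eqref{eq:L2},
and $S(t)\phi$ is jointly continuous in $(t,\phi)$ for the $L^2$ topology.
In view of \eqref{eq:dep} and the compactness of $[0,T]$,
global well-posedness in $H^s$ follows once we show, for every $T>0$, that
\begin{equation}\label{eq:goal}
(t,\phi)\mapsto S(t)\phi
\quad\text{maps $[0,T]\times H^s$ continuously into $H^s$.}
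\end{equation}

\subsection{The case $s=1$}\label{S:one}

\begin{proof}[Proof of Proposition \ref{P:low} for $s=1$]
Let $(t_k,\phi_k)\to(t,\phi)$ in $[0,T]\times H^1$,
and put $v_k=S(\cdot)\phi_k$, $v=S(\cdot)\phi$.
By Proposition \ref{P:H1}, these functions are uniformly bounded in $H^1$,
and by \eqref{eq:dep}, $v_k\to v$ in $Y^0(T)$. Hence
\[
\partial_jv_k(t_k)\rightharpoonup\partial_jv(t)\ \text{ in }L^2,\qquad
\partial_jv_k\rightharpoonup\partial_jv\ \text{ in }L^2(Q_T).
\]
Since $v_k\to v$ in $L^{p+1}(Q_T)$, the continuity and growth of $A$ imply that
$\mathbf 1_{Q_{t_k}}A(v_k)\to\mathbf 1_{Q_t}A(v)$ in $L^{2(p+1)/(p-1)}(Q_T)$,
and so in $L^2_{\mathrm{loc}}$.
Consequently
\[
\mathbf 1_{Q_{t_k}}A(v_k)\partial_jv_k\to\mathbf 1_{Q_t}A(v)\partial_jv
\quad\text{in }\mathcal D'(Q_T).
\]
The $L^2$ norm is lower semicontinuous under this convergence,
so \eqref{eq:H1}, applied to $v_k$ and then to $v$, gives
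\[
\limsup_{k\to\infty}\|\partial_jv_k(t_k)\|_2^2
\le\|\partial_j\phi\|_2^2-2\|A(v)\partial_jv\|_{L^2(Q_t)}^2
=\|\partial_jv(t)\|_2^2.
\]
The weak convergence of $\partial_jv_k(t_k)$ is therefore strong,
which proves \eqref{eq:goal}.
\end{proof}

\subsection{The case $0<s<1$}

The following form of nonlinear interpolation will also serve for $s>1$.

\begin{Lemma}[{cf.\ \cite{T,BS}, \cite[Theorem 1]{ABITZ}}]\label{L:interp}
Let $0<s<\sigma$ and $T>0$.
Suppose that for each $R>0$ there is $C$ such that
$\|S(t)\phi\|_{H^\sigma}\le C\|\phi\|_{H^\sigma}$
whenever $0\le t\le T$, $\phi\in H^\sigma$, and $\|\phi\|_{H^s}\le R$.
Then \eqref{eq:goal} holds.
\end{Lemma}

\begin{proof}
For $N>0$ let $P_N$ be the Fourier projection onto $\{\langle\xi\rangle\le N\}$,
and define the norm
$K_N(\phi)=\|(1-P_N)\phi\|_2+N^{-\sigma}\|P_N\phi\|_{H^\sigma}$.
With $d\mu=2sN^{2s-1}dN$, Fubini's theorem gives
\[
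\int_0^\infty\|(1-P_N)\phi\|_2^2\,d\mu=\|\phi\|_{H^s}^2,\qquad
\int_0^\infty K_N(\phi)^2\,d\mu\lesssim\|\phi\|_{H^s}^2.
\]
If $\|\phi\|_{H^s}\le R$, the $L^2$ contraction and the hypothesis show that
\[
\|(1-P_N)S(t)\phi\|_2
\le\|S(t)\phi-S(t)P_N\phi\|_2+N^{-\sigma}\|S(t)P_N\phi\|_{H^\sigma}
\lesssim K_N(\phi).
\]
In particular $S(t)\phi\in H^s$.
Now let $(t_k,\phi_k)\to(t,\phi)$ in $[0,T]\times H^s$
and $w_k=S(t_k)\phi_k-S(t)\phi$.
We bound $\|(1-P_N)w_k\|_2$ by $\|w_k\|_2$ for $N\le L$,
and by a multiple of $K_N(\phi_k-\phi)+K_N(\phi)$ for $N>L$. Then
\[
\|w_k\|_{H^s}^2\lesssim L^{2s}\|w_k\|_2^2+\|\phi_k-\phi\|_{H^s}^2
+\int_L^\infty K_N(\phi)^2\,d\mu.
\]
Let $k\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:low} for $0<s<1$]
By \eqref{eq:L2} and \eqref{eq:H1}, $\|S(t)\phi\|_{H^1}\le\|\phi\|_{H^1}$.
Apply Lemma \ref{L:interp} with $\sigma=1$.
\end{proof}

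\subsection{The case $n\le2$ and $1<s<p$}

Here $H^s\hookrightarrow L^\infty$, and the task is to propagate regularity.
We need two classical inequalities.
The proof of the first uses the following textbook facts
\cite[Corollary 2.86 and Theorem 2.36]{BCD}.
For $s>0$, the space $H^s\cap L^\infty$ is an algebra with continuous product.
For $0<\theta<1$, $1\le r<\infty$, and $v\in L^r$,
\begin{equation}\label{eq:besov}
\int_{\R^n}\|\delta_hv\|_r^r\,\frac{dh}{|h|^{n+r\theta}}
\simeq\sum_{j\in\mathbb Z}2^{jr\theta}\|\Delta_jv\|_r^r,
\end{equation}
where $\Delta_j$ are the homogeneous Littlewood--Paley blocks.

\begin{Lemma}[{cf.\ \cite[Lemma 3.4]{GOV}, \cite[Chapter 5]{RS}}]\label{L:power}
Let $q>1$, $0<s<q$, and $v\in H^s\cap L^\infty$. Then
\[
\||v|^{q-1}v\|_{H^s}\lesssim\|v\|_\infty^{q-1}\|v\|_{H^s}.
\]
\end{Lemma}

\begin{proof}
We may assume $\|v\|_\infty=1$; the bound in $L^2$ is then clear.
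Let $F(z)=|z|^{q-1}z$ and let $m$ be the integer with $m<q\le m+1$.
By homogeneity, the derivatives of $F$ of order $m$
are H\"older continuous with exponent $q-m$.
So $F(z)$ differs by $O(|z-a|^q)$ from its Taylor polynomial of degree $m$ at $a$.
This is a polynomial in $z,\overline z$ whose coefficients are bounded for $|a|\le1$.
Taking $a=v(x)$ and $z=v(x+lh)$ for $0\le l\le m+1$, we obtain pointwise
\[
|\delta_h^{m+1}F(v)|\lesssim
\sum_{1\le j+k\le m}|\delta_h^{m+1}(v^j\overline v^k)|
+\sum_{l=1}^{m+1}|\delta_{lh}v|^q.
\]
Take norms in $L^2(|h|^{-n-2s}dx\,dh)$.
Since $s<m+1$, Plancherel's theorem shows that the norm of $\delta_h^{m+1}w$
is a fixed positive multiple of $\|D^sw\|_2$ for $w\in L^2$.
The first sum therefore contributes $O(\|v\|_{H^s})$:
here the algebra property is used in the quantitative form
$\|vw\|_{H^s}\lesssim\|v\|_\infty\|w\|_{H^s}+\|v\|_{H^s}\|w\|_\infty$
of \cite[Corollary 2.86]{BCD}.
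For the second sum, rescale $h$ and use \eqref{eq:besov}
with $r=2q$ and $\theta=s/q$.
As $\|\Delta_jv\|_\infty\lesssim1$, its squared norm is at most a multiple of
\[
\sum_j2^{2js}\|\Delta_jv\|_{2q}^{2q}
\lesssim\sum_j2^{2js}\|\Delta_jv\|_2^2\lesssim\|v\|_{H^s}^2.\qedhere
\]
\end{proof}

\begin{Lemma}[{cf.\ \cite{BG}}]\label{L:BG}
Let $n\le2$, $r>1$, and $v\in H^r$. Then
\[
\|v\|_\infty^2\lesssim1+\|v\|_{H^1}^2\log(2+\|v\|_{H^r}).
\]
\end{Lemma}

\begin{proof}
Splitting at $|\xi|=N>1$ and using the Cauchy--Schwarz inequality, we get
$\|\hat v\|_1\lesssim(\log(1+N))^{1/2}\|v\|_{H^1}+N^{1-r}\|v\|_{H^r}$.
Choose $N^{r-1}=2+\|v\|_{H^r}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:high}]
\quad\\
\textbf{Local regularity.}
Let $\|u_0\|_{H^s}\le R$.
The set of $v\in C([0,\tau];L^2)$ with $\sup_t\|v(t)\|_{H^s}\le2R$
is closed in $C([0,\tau];L^2)$.
For $v,w$ in this set, Lemma \ref{L:power} and $H^s\hookrightarrow L^\infty$
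give, at each time,
\[
\|f(v)\|_{H^s}\lesssim R^p,\qquad
\|f(v)-f(w)\|_2\lesssim R^{p-1}\|v-w\|_2.
\]
So the right side of \eqref{eq:int} defines a strict contraction of this set
when $\tau R^{p-1}$ is small.
Its fixed point belongs to $C([0,\tau];H^s)\subset Y^0(\tau)$ by \eqref{eq:int},
and equals $u=S(\cdot)u_0$ by uniqueness.
Since $\tau$ depends only on $R$, the solution stays continuous in $H^s$
as long as its $H^s$ norm stays bounded.

\noindent\textbf{Global bound.}
Work on an interval $[0,T]$ on which $u$ is continuous in $H^s$.
Let $r=(s+1)/2$, so that $1<r<\min(s,(p+1)/2)$.
Lemma \ref{L:power} gives $\|g(u)\|_{H^r}\lesssim\|u\|_{H^s}^{(p+1)/2}$.
Applying Lemma \ref{L:BG} to $g(u)$, we obtain
\[
\|u\|_\infty^{p-1}\le1+\|g(u)\|_\infty^2
\lesssim\big(1+\|g(u)\|_{H^1}^2\big)\log(2+\|u\|_{H^s}).
\]
Put $y(t)=2+R+\int_0^t\|f(u(t'))\|_{H^s}\,dt'$.
Then $2+\|u(t)\|_{H^s}\le y(t)$ by \eqref{eq:int},
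and Lemma \ref{L:power} yields
\[
y'\lesssim\|u\|_\infty^{p-1}y\lesssim\big(1+\|g(u)\|_{H^1}^2\big)\,y\log y
\]
almost everywhere. By \eqref{eq:g},
\[
\log\log y(t)\le\log\log(2+R)+C(t+R^2).
\]
Hence $u\in C([0,\infty);H^s)$, and on any $[0,T]$
the norms $\|u(t)\|_{H^s}$ and $\|u(t)\|_\infty$
are bounded in terms of $R$ and $T$.

\noindent\textbf{Continuous dependence.}
Fix $\sigma\in(s,p)$ and suppose in addition that $u_0\in H^\sigma$.
The preceding steps, with $\sigma$ in place of $s$,
show that $u\in C([0,\infty);H^\sigma)$.
By \eqref{eq:int}, Lemma \ref{L:power}, and Gronwall's inequality,
\[
\|u(t)\|_{H^\sigma}
\le\|u_0\|_{H^\sigma}\exp\Big(C\int_0^T\|u(t')\|_\infty^{p-1}dt'\Big)
\le C(R,T)\|u_0\|_{H^\sigma}
\]
for $0\le t\le T$.
Lemma \ref{L:interp} now gives \eqref{eq:goal}.
\end{proof}

\end{document}
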